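\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the sharp threshold for the Erd\H{o}s--Ko--Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_p(n,k)$ be obtained from the Kneser graph $K(n,k)$ by keeping each edge independently with probability $p$. Balogh, Krueger, and Luo determined, for all $n\ge 2k+1$, the sharp threshold above which the maximum independent sets of $K_p(n,k)$ are exactly the stars. We give a short proof of their theorem which uses no containers, removal lemma, or log-Sobolev inequality. The only result we quote is the description of the eigenspaces of the Kneser and Johnson graphs. The main step compares minimal counterexamples with the components of a much sparser random graph. The same argument gives the hitting time versions of the theorem for all $n\ge 2k+1$.
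\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k\ge 2$ and $n\ge 2k+1$ be integers, and write $\binom{[n]}{k}$ for the family of $k$-subsets of $[n]=\{1,\dots,n\}$. Joining every two disjoint members of this family produces the \emph{Kneser graph} $K(n,k)$. For each $x\in[n]$, the \emph{star} $\K_x=\{A\in\binom{[n]}{k}:x\in A\}$ is independent, and by the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} the independence number $\alpha(K(n,k))$ equals $|\K_x|=\binom{n-1}{k-1}$. A spanning subgraph of $K(n,k)$ is called \emph{EKR} if it has no maximum independent sets other than stars.

Bollob\'as, Narayanan, and Raigorodskii~\cite{BNR} asked when the Erd\H{o}s--Ko--Rado theorem survives in the random subgraph $K_p(n,k)$, which keeps each edge independently with probability $p$. Here $k$ may depend on $n$, and \emph{with high probability} (\emph{w.h.p.}) means with probability tending to $1$ as $n\to\infty$. There are two local obstructions. Given $A\notin\K_x$ and $B\in\K_x$, call $\K_x\cup\{A\}$ a \emph{superstar} and $(\K_x\setminus\{B\})\cup\{A\}$ a \emph{near-star}. An independent superstar raises the independence number, and an independent near-star destroys the EKR property. Both obstructions disappear around
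\[
p_0=\begin{cases}
3/4 & \text{if } n=2k+1,\\
\log\left(n\binom{n-1}{k}\right)\big/\binom{n-k-1}{k-1} & \text{if } n>2k+1.
\end{cases}
\]

That $p_0$ is a sharp threshold was shown in~\cite{BNR} for $k=o(n^{1/3})$. Following work of Balogh, Bollob\'as, and Narayanan~\cite{BBN}, Das and Tran~\cite{DT} extended this to $k\le n/C$ for a large constant $C$, and Devlin and Kahn~\cite{DK} located the threshold up to a constant factor for all $k$. Balogh, Krueger, and Luo~\cite{BKL} then settled the problem.

\begin{theorem}[\cite{BKL}]\label{thm:main}
Fix $\ep>0$. For all $n\ge 2k+1$ and $p\ge(1+\ep)p_0$, w.h.p.\ $K_p(n,k)$ is EKR.
\end{theorem}

The theorem has a hitting time refinement. Add the edges of $K(n,k)$ one at a time in a uniformly random order. Let $\tau_{\rm super}$ and $\tau_{\rm near}$ be the first steps at which there is no independent superstar and no independent near-star, respectively. Let $\tau_\alpha$ be the first step at which the independence number is $\binom{n-1}{k-1}$, and $\tau_{\rm EKR}$ the first at which the graph is EKR.

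\begin{theorem}[\cite{BKL,Yang}]\label{thm:hitting}
For all $n\ge 2k+1$, w.h.p.\ $\tau_\alpha=\tau_{\rm super}$ and $\tau_{\rm EKR}=\tau_{\rm near}$.
\end{theorem}

Balogh, Krueger, and Luo proved this for $n=2k+1$, indicated how to treat $k=o(n)$ and $n-2k=o(n)$, and conjectured it in general. Yang~\cite{Yang} recently handled the remaining range, using their counting lemmas.

The purpose of this paper is to give a short, self-contained proof of both theorems. The proof of Theorem~\ref{thm:main} in~\cite{BKL} rests on two strong lower bounds for the number of disjoint pairs in a family. One is the removal lemma of~\cite{DT}, which depends on the Friedgut--Kalai--Naor theorem for the slice~\cite{Filmus}. The other is an inequality from~\cite{DK}, which depends on a log-Sobolev inequality~\cite{LY}. These are combined with the Kruskal--Katona theorem and two container-type lemmas, in separate arguments for $n=2k+1$, for small $n-2k$, and for large $n-2k$. The range $k\le n/C$ is quoted from~\cite{BNR,DT}.

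We use none of these results. A minimal counterexample differs from its nearest star in a set $S$ which is connected in the random graph. Our main lemma says that, up to a factor depending only on the size and edge boundary of $S$, this is no more likely than $S$ being a \emph{component} of a much sparser random graph. A graph has no more components than vertices, so we can sum over all $S$ at once. The loss is so small that a weak bound on the number of disjoint pairs suffices, and we derive one directly from eigenvalues. This covers all $n\ge 2k+1$ as soon as $k\to\infty$, and for constant $k$ a direct count works.

Several ingredients come from earlier work. We describe a family through its nearest star as in~\cite{DK,BKL}. A reduction to sets that are connected in an auxiliary graph appears in~\cite{BKL}. Closest to our reduction is that of Yang~\cite[Claim~3.1]{Yang}, who uses connectivity in the random graph itself, between two values of $p$, and counts spanning trees to rule out families very near a star. The main lemma combines the classical percolation bound on the number of lattice animals (see~\cite{Kesten}, and~\cite{EST} for a related count of cutsets) with sprinkling~\cite{AKS}. Our bound on disjoint pairs starts, as does~\cite{DT}, from Lov\'asz's spectral proof of the Erd\H{o}s--Ko--Rado theorem~\cite{Lovasz}. It also uses the edge boundary in the Johnson graph, which was brought to this problem in~\cite{DK}, and the standard device of bounding the linear coefficients of a Boolean function by its influences (see~\cite{OD}).

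Section~\ref{sec:prelim} contains the two deterministic steps, and Section~\ref{sec:lemma} contains the main lemma. We prove Theorem~\ref{thm:main} in Section~\ref{sec:threshold} and deduce Theorem~\ref{thm:hitting} in Section~\ref{sec:hitting}.

\subsection{Notation and standard estimates}

Logarithms are natural, and asymptotic estimates are uniform over the families under consideration. We write $e(\F)$ for the number of edges of $K(n,k)$ inside $\F$, and $e(\A,\B)$ for the number between $\A$ and $\B$. For a graph $H$, we write $H[S]$ for the subgraph induced by $S$, and $H[\A,\B]$ for the bipartite subgraph between $\A$ and $\B$. Put
\[
M=\binom{n-1}{k-1},\qquad N=\binom{n-1}{k},\qquad d=\binom{n-k}{k},\qquad D=\binom{n-k-1}{k-1}.
\]
Thus $K(n,k)$ is $d$-regular, a star has $M$ members, and each of the $N$ vertices outside a star has $D$ neighbors in it. Also put
\[
L=\log(nN)\qquad\text{and}\qquad \beta=1-\frac Dd=\frac{n-2k}{n-k}\ge\frac1{k+1}.
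\]
Since $nN=(n-k)\binom nk$ and $D\ge n-k-1$, we have
\begin{equation}\label{eq:L}
n\binom nk\le 2e^L\qquad\text{and}\qquad k\log\frac nk\le L=O(n)=O(D).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

For $\F\subseteq\binom{[n]}{k}$, let $a_\F=\min_x|\F\setminus\K_x|$. A star attaining this minimum is \emph{nearest} to $\F$; equivalently, it minimizes $|\F\triangle\K_x|$. Define
\[
\T_x=\left\{\F\subseteq\binom{[n]}{k}:\ |\F|\in\{M,M+1\},\ |\F\setminus\K_x|=a_\F\ge2\right\}.
\]
Whenever we consider $\F\in\T_x$, we write
\[
\A=\F\setminus\K_x,\qquad \B=\K_x\setminus\F,\qquad a=a_\F=|\A|.
\]
Note that $|\B|\in\{a-1,a\}$. Counting the edges from $\A$ to $\K_x$ gives
\begin{equation}\label{eq:basic}
e(\F)\ge Da-e(\A,\B).
\end{equation}

\subsection{A lower bound on $e(\F)$}

The \emph{Johnson graph} on $\binom{[n]}{k}$ joins two sets when they share exactly $k-1$ elements. We use the usual inner product $\langle f,g\rangle=\sum_A f(A)g(A)$ and the following classical fact.

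\begin{theorem}[see {\cite[Chapter~6]{GM}}]\label{thm:spectrum}
For $n\ge 2k$, the space of real functions on $\binom{[n]}{k}$ is an orthogonal sum $V_0\oplus\dots\oplus V_k$, where $V_0$ consists of the constants and $V_0\oplus V_1$ is spanned by the indicator functions of the stars. On $V_j$, the adjacency matrix of $K(n,k)$ acts as multiplication by $\lambda_j=(-1)^j\binom{n-k-j}{k-j}$, and the Laplacian of the Johnson graph acts as multiplication by $j(n+1-j)$.
\end{theorem}

Write $g_j$ for the projection of a function $g$ to $V_j$. If $g=\one_\G$, then $2e(\G)+D|\G|=\sum_j(D+\lambda_j)\|g_j\|^2$. The term $j=0$ equals $D|\G|^2/M$ and the term $j=1$ vanishes, so for $n\ge 2k$,
\begin{equation}\label{eq:hoffman}
\frac{2e(\G)}{D}+|\G|\left(1-\frac{|\G|}{M}\right)=\sum_{j\ge2}\left(1+\frac{\lambda_j}{D}\right)\|g_j\|^2 .
\end{equation}
As $|\lambda_j|/D=\prod_{i=1}^{j-1}\frac{k-i}{n-k-i}$, the coefficients on the right lie in $[0,2]$. For $n\ge 2k+1$ and $j\ge2$, this product is at most $\frac{k}{n-k}=1-\beta$, and also at most $\prod_{i=1}^{j-1}\frac{k-i}{k+1-i}=1-\frac{j-1}{k}$. Hence
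\begin{equation}\label{eq:gap}
1+\frac{\lambda_j}{D}\ge\max\left\{\beta,\frac{j}{2k}\right\}.
\end{equation}

The removal lemma of~\cite{DT} gives $e(\F)=\Omega(\beta Da_\F)$ when $|\F|=M$. The following weaker bound is all that we need.

\begin{lemma}\label{lem:edges}
If $|\F|=M$, then $\sqrt\beta\,a_\F\le 20\sqrt k\,e(\F)/D$.
\end{lemma}

\begin{proof}
Let $\rho=e(\F)/D$, $f=\one_\F$, and $h=f-f_0-f_1$. By~\eqref{eq:hoffman} and~\eqref{eq:gap},
\begin{equation}\label{eq:high}
\|h\|^2\le\frac{2\rho}{\beta}\qquad\text{and}\qquad\sum_{j\ge2}j\|f_j\|^2\le4k\rho .
\end{equation}
Put $Q=\binom{n-2}{k-1}=\frac{n-k}{n-1}M$, and for $x\in[n]$ let $a_x=|\F\setminus\K_x|$ and $c_x=1-a_x/Q$. Since $\sum_xa_x=(n-k)M=(n-1)Q$, we have $\sum_xc_x=1$ and $a:=a_\F\le Q$. We prove three estimates on the numbers $c_x$.

First, let $\ell=\sum_xc_x\one_{\K_x}$. Two distinct stars share $M-Q$ members, so for every $x$,
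\[
\langle\ell,\one_{\K_x}\rangle=c_xM+(1-c_x)(M-Q)=M-a_x=\langle f,\one_{\K_x}\rangle .
\]
Thus $\ell=f_0+f_1$, and
\begin{equation}\label{eq:squares}
\|h\|^2=M-\langle f,\ell\rangle=\sum_xc_xa_x=Q\Big(1-\sum_xc_x^2\Big).
\end{equation}

Second, apply~\eqref{eq:hoffman} to $\G=\F\setminus\K_x$ on the ground set $[n]\setminus\{x\}$, which has at least $2k$ elements. There $M$ is replaced by $Q$, and $D$ by $D^*=\binom{n-k-2}{k-1}\ge\beta D$, so the left side becomes $2e(\G)/D^*+a_xc_x$. The restriction of $\ell$ lies in the span of the stars on $[n]\setminus\{x\}$, and is within distance $\|h\|$ of $\one_\G$. Therefore the right side lies in $[0,2\|h\|^2]$, and
\begin{equation}\label{eq:each}
a_x|c_x|\le\max\left\{\frac{2e(\G)}{D^*},\,2\|h\|^2\right\}\le\frac{4\rho}{\beta}.
\end{equation}

Third, for $x\ne y$ we have $Q(c_x-c_y)=\sum_T\big(f(T\cup\{x\})-f(T\cup\{y\})\big)$, where $T$ runs over the $(k-1)$-subsets of $[n]\setminus\{x,y\}$. So $Q\sum_{x<y}|c_x-c_y|$ is at most the number of edges of the Johnson graph leaving $\F$. By Theorem~\ref{thm:spectrum}, this number is
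\[
\sum_jj(n+1-j)\|f_j\|^2\le n\sum_jj\|f_j\|^2\le n(Q+4k\rho),
\]
where we used~\eqref{eq:high} and $\|f_1\|^2\le M-\|f_0\|^2=\frac{n-k}{n}M\le Q$. As $c_x=\frac1n+\frac1n\sum_y(c_x-c_y)$, it follows that
\begin{equation}\label{eq:sum}
\sum_x|c_x|\le1+\frac2n\sum_{x<y}|c_x-c_y|\le3+\frac{8k\rho}{Q}.
\end{equation}

Finally, since $a\le a_x$ for all $x$ and $a\le Q$, \eqref{eq:high}--\eqref{eq:sum} give
\[
a\le\sum_xa_xc_x^2+Q\Big(1-\sum_xc_x^2\Big)\le\frac{4\rho}{\beta}\left(3+\frac{8k\rho}{Q}\right)+\frac{2\rho}{\beta}.
\]
Multiply by $\beta a$, and put $u=\sqrt\beta\,a$ and $v=\sqrt k\,\rho$. Using $a\le Q$ and $\beta k\ge2/3$, we obtain $u^2\le14\rho a+32k\rho^2\le18uv+32v^2$. Hence $u\le20v$.
\end{proof}

\subsection{Reduction to connected sets}

We next show that when the local obstructions are absent, any counterexample yields a connected one.

\begin{lemma}\label{lem:reduction}
Let $H$ be a spanning subgraph of $K(n,k)$. Suppose that either
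\begin{enumerate}
\item[(i)] $H$ has no independent near-star and is not EKR, or
\item[(ii)] $H$ has no independent superstar and $\alpha(H)>M$.
\end{enumerate}
Then there are $x\in[n]$ and $\F\in\T_x$ such that $\F$ is independent in $H$ and $H[\A,\B]$ is connected.
\end{lemma}

\begin{proof}
Let $s=0$ in case (i) and $s=1$ in case (ii). In both cases $H$ has an independent set $\G$ of size $M+s$ which is not a star. (If $s=0$ and $\alpha(H)>M$, note that a family of size $M+1$ contains at most one star.) Let $\K_x$ be a nearest star to $\G$, and let $\Gamma(\cdot)$ denote the set of $H$-neighbors in $\K_x$.

Choose a minimal nonempty $\A\subseteq\G\setminus\K_x$ with $|\Gamma(\A)|\le|\A|-s$. This is possible because $\Gamma(\G\setminus\K_x)\subseteq\K_x\setminus\G$. If $|\A|=1$, we get an independent near-star in case (i) and an independent superstar in case (ii), so $|\A|\ge2$. Let $\B=\Gamma(\A)$. Then $|\B|=|\A|-s$, as otherwise we could delete a member of $\A$. Each component of $H[\A,\B]$ has the form $\A'\cup\Gamma(\A')$ with $\emptyset\ne\A'\subseteq\A$. The integers $|\A'|-|\Gamma(\A')|$ sum to $s\in\{0,1\}$, so one of them is at least $s$. By minimality, $H[\A,\B]$ is connected.

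The family $\F=\A\cup(\K_x\setminus\B)$ is independent in $H$ and has size $M+s$. Since $\F\triangle\K_x\subseteq\G\triangle\K_x$, for every $y\in[n]$ we have
\[
|\F\triangle\K_y|\ge|\G\triangle\K_y|-|\F\triangle\G|\ge|\G\triangle\K_x|-|\F\triangle\G|=|\F\triangle\K_x| .
\]
Thus $\K_x$ is a nearest star to $\F$, and $\F\in\T_x$.
\end{proof}

\section{Main lemma}\label{sec:lemma}

The following lemma takes the place of the container arguments, and it holds in every regular graph $G$. Let $G_p$ be the random spanning subgraph which keeps each edge independently with probability $p$, and let $\partial S$ be the set of edges of $G$ with exactly one end in $S$.

\begin{lemma}\label{lem:main}
Let $G$ be a $d$-regular graph, let $0<r\le\min\{p,1/2\}$, and put $w(S)=\frac{|S|}{rd}+r|\partial S|$. Then
\[
\sum_{\emptyset\ne S\subseteq V(G)}\P\big(G_p[S]\text{ is connected}\big)\left(\frac{r}{16p}\right)^{w(S)}\le|V(G)| .
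\]
\end{lemma}

\begin{proof}
Let $R_1$ be a copy of $G_r$ independent of $G_p$. Form $R_2$ by keeping each edge of $G_p$ with probability $r/p$, independently of everything else, and let $R=R_1\cup R_2$. Since $R$ has at most $|V(G)|$ components, it suffices to show that the term indexed by $S$ is at most the probability that $S$ is the vertex set of a component of $R$.

Let $\kappa$ be the number of components of $R_1[S]$. Each of them either meets an edge of $R_1$ in $\partial S$, or is a component $C$ of $R_1$, in which case $\sum_{v\in C}1/(1+\deg_{R_1}v)\ge1$. As $\deg_{R_1}v$ is binomial with parameters $d$ and $r$,
\[
\E\kappa\le r|\partial S|+\sum_{v\in S}\E\frac1{1+\deg_{R_1}v}=r|\partial S|+|S|\,\frac{1-(1-r)^{d+1}}{r(d+1)}\le w(S).
\]
If $G_p[S]$ is connected, then some $\kappa-1$ of its edges join up the components of $R_1[S]$. Given $G_p$ and $R_1$, these edges all lie in $R_2$ with probability at least $(r/p)^\kappa$. Since $\kappa$ is independent of $G_p$, Jensen's inequality gives
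\begin{align*}
\P\big(R[S]\text{ is connected}\big)&\ge\P\big(G_p[S]\text{ is connected}\big)\,\E\big[(r/p)^\kappa\big]\\
&\ge\P\big(G_p[S]\text{ is connected}\big)\,(r/p)^{w(S)} .
\end{align*}
Independently of $R[S]$, the graph $R$ avoids $\partial S$ with probability $(1-r)^{2|\partial S|}$. This is at least $16^{-w(S)}$, because $1-r\ge4^{-r}$ for $0\le r\le1/2$. Multiplying the two bounds proves the lemma.
\end{proof}

\section{Sharp threshold for $n\ge 2k+1$}\label{sec:threshold}

Couple the graphs $K_p=K_p(n,k)$ by giving the edges independent uniform labels in $[0,1]$ and letting $K_p$ consist of the edges with label at most $p$. Define $p_-<p_+$ by
\[
(1-p_-)^D=e^{-L+\sqrt L}\qquad\text{and}\qquad(1-p_+)^D=e^{-L-\sqrt L}.
\]
By~\eqref{eq:L}, we have $p_\pm=\Theta(L/D)$ and $1-p_\pm=\Omega(1)$. Both theorems follow quickly from the next statement.

\begin{proposition}\label{prop:key}
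W.h.p., every graph $H$ with $K_{p_-}\subseteq H\subseteq K_{p_+}$ has the following properties. If $H$ has no independent near-star, then $H$ is EKR. If $H$ has no independent superstar, then $\alpha(H)=M$.
\end{proposition}

If the conclusion fails, then Lemma~\ref{lem:reduction} gives $x$ and $\F\in\T_x$ such that $\F$ is independent in $K_{p_-}$ and $K_{p_+}[\A,\B]$ is connected. Since $\B\cap\F=\emptyset$, these two events depend on disjoint sets of edges. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
Z:=\sum_{x\in[n]}\sum_{\F\in\T_x}(1-p_-)^{e(\F)}\,\P\big(K_{p_+}[\A,\B]\text{ is connected}\big)=o(1).
\end{equation}
By passing to subsequences, we may assume that either $k\to\infty$ or $k$ is constant.

\subsection{When $k$ is large}

\begin{proof}[Proof of~\eqref{eq:goal} for $k\to\infty$]
Let $\F\in\T_x$, and put $S=\A\cup\B$ and $\rho=e(\F)/D$. Apply Lemma~\ref{lem:edges}, first deleting a member of $\F$ if $|\F|=M+1$. As $a-1\ge a/2$, we obtain
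\begin{equation}\label{eq:a}
\sqrt\beta\,a\le40\sqrt k\,\rho .
\end{equation}

We first claim that $\rho\ge2-o(1)$. Suppose that $\rho\le2$, so $a=O(k)$ by~\eqref{eq:a}. If $n\ge2k+2$, then $D\ge\binom{k+1}{2}$, so $e(\A,\B)\le a^2=o(Da)$. If $n=2k+1$, then $D=k$ and any two vertices have at most one common neighbor. Hence $\sum_{B\in\B}\binom{e(\A,\{B\})}{2}\le\binom a2$, and Cauchy--Schwarz gives $e(\A,\B)=O(a^{3/2})=o(Da)$. In both cases the claim follows from~\eqref{eq:basic} and $a\ge2$.

We apply Lemma~\ref{lem:main} to $K(n,k)$ with $p=p_+$ and $r=1/(d\sqrt\beta)$. This is allowed, since $r\le\sqrt{k+1}/D=o(p_+)$. By~\eqref{eq:basic},
\[
|\partial S|\le2da-2e(\A,\B)\le2\beta da+2e(\F),
\]
so by~\eqref{eq:a},
\[
w(S)\le4\sqrt\beta\,a+\frac{2\rho}{\sqrt\beta}=O\big(\sqrt k\,\rho\big).
\]
Moreover, $p_+/r\le p_+d=O(n^2)$. Since $k\to\infty$, \eqref{eq:L} gives $\sqrt k\log n=\sqrt k\log k+\sqrt k\log\frac nk=o(L)$. Thus $(16p_+/r)^{w(S)}=e^{o(L\rho)}$, and for large $n$ the claim yields
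\[
(1-p_-)^{e(\F)}\left(\frac{16p_+}{r}\right)^{w(S)}=e^{-(1-o(1))L\rho}\le e^{-3L/2}.
\]
For fixed $x$, the set $S$ determines $\F$, and $K_{p_+}[S]$ is connected whenever $K_{p_+}[\A,\B]$ is. By Lemma~\ref{lem:main} and~\eqref{eq:L},
\[
Z\le n\binom nk e^{-3L/2}\le2e^{-L/2}=o(1).\qedhere
\]
\end{proof}

\subsection{When $k$ is constant}

\begin{proof}[Proof of~\eqref{eq:goal} for constant $k$]
Now $D\sim M=\Theta(n^{k-1})$, $N=\Theta(n^k)$, $Mp_+=O(\log n)$, and $(1-p_-)^D=n^{-(k+1)+o(1)}$. If $K_{p_+}[\A,\B]$ is connected, then every member of $\B$ has a neighbor in $\A$, which happens with probability at most $(ap_+)^{|\B|}$. For fixed $x$ and $\A$, the sum of these bounds over all $\B$ is at most
\[
\sum_{b\in\{a-1,a\}}\binom Mb(ap_+)^b\le e^a\sum_{b\in\{a-1,a\}}(Mp_+)^b=n^{o(a)} .
\]
Hence the families with a given value of $a$ contribute at most
\begin{equation}\label{eq:fixed}
n^{1+o(a)}\binom Na\max_\F\,(1-p_-)^{e(\F)}
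\end{equation}
to $Z$, where the maximum is over these families. It suffices to show that this is at most $n^{-a/3}$ for all $a\ge2$ when $n$ is large.

If $a\le D/\log n$, then $e(\F)\ge Da-a^2=(1-o(1))Da$ by~\eqref{eq:basic}. Since $\binom Na\le n^{ka}$, the quantity~\eqref{eq:fixed} is at most $n^{1-a+o(a)}\le n^{-a/3}$.

Now let $a>D/\log n$. Put $m=|\F|$ and $m_y=|\F\cap\K_y|$, so that $m_y\le m-a$ and $\sum_ym_y=km$. The set $Y=\{y:m_y\ge mn^{-1/3}\}$ has at most $kn^{1/3}$ elements, so by inclusion--exclusion,
\[
\sum_{y\in Y}m_y\le m+\binom{|Y|}{2}\binom{n-2}{k-2}=m+O(mn^{-1/3}).
\]
At most $\sum_ym_y^2$ ordered pairs of members of $\F$ intersect, and therefore
\[
2e(\F)\ge m^2-(m-a)\sum_{y\in Y}m_y-km^2n^{-1/3}\ge am-O(m^2n^{-1/3})=(1-o(1))Da .
\]
Since $\binom Na\le(eN/a)^a\le n^{a+o(a)}$ and $k\ge2$, the quantity~\eqref{eq:fixed} is at most $n^{1+a-3a/2+o(a)}\le n^{-a/3}$.
\end{proof}

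This completes the proof of Proposition~\ref{prop:key}.

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to exclude near-stars, which is the usual first moment calculation.

\begin{observation}\label{obs:upper}
W.h.p.\ $K_{p_+}$ has no independent near-star.
\end{observation}

\begin{proof}
An independent near-star requires some $x$ and some $A\notin\K_x$ with at most one neighbor in $\K_x$. The expected number of such pairs $(x,A)$ is
\[
nN(1-p_+)^D\left(1+\frac{Dp_+}{1-p_+}\right)=O\big(Le^{-\sqrt L}\big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key} and Observation~\ref{obs:upper}, w.h.p.\ $K_{p_+}$ is EKR. If $n>2k+1$, then $p_+\le(L+\sqrt L)/D=(1+o(1))p_0$. If $n=2k+1$, then $D=k$ and $L\sim k\log4$, so $p_+\to3/4$. Thus $p\ge p_+$ for large $n$. The theorem follows, since adding edges of $K(n,k)$ preserves the EKR property.
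\end{proof}

\section{Hitting time for $n\ge 2k+1$}\label{sec:hitting}

For Theorem~\ref{thm:hitting} we also need to know that the local obstructions are still present at $p_-$. This is a second moment calculation, as in~\cite{BNR}.

\begin{observation}\label{obs:lower}
W.h.p.\ $K_{p_-}$ has an independent superstar.
\end{observation}

\begin{proof}
Let $X$ count the pairs $(x,A)$ such that $A\notin\K_x$ and $K_{p_-}$ has no edge from $A$ to $\K_x$. Each pair is counted with probability $\pi=(1-p_-)^D$, so $\mu:=\E X=nN\pi=e^{\sqrt L}$.

The event for $(x,A)$ shares edges with the events for two kinds of other pairs $(y,A')$. There are $kD$ pairs with $A\cap A'=\emptyset$, $x\in A'$, and $y\in A$, and each shares only the edge $AA'$. There are fewer than $n$ pairs with $A'=A$, and each involves $\binom{n-k-2}{k-1}\ge\beta D$ edges that are not shared. Hence
\[
\operatorname{Var}X\le\mu\left(1+\frac{kD\pi}{1-p_-}+n\pi^\beta\right).
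\]
We have $kD\le N$, because $kD$ counts the $k$-subsets of $[n]\setminus\{x\}$ meeting $A$ in exactly one element. So $kD\pi\le\mu/n$. If $n\le3k$, then $n=o(\mu)$ by~\eqref{eq:L}. If $n>3k$, then $\beta>1/2$ and $n\pi^\beta\le\sqrt{\mu n/N}\le\sqrt\mu$. In both cases $\operatorname{Var}X=o(\mu^2)$, and Chebyshev's inequality shows that $X>0$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Every superstar contains a near-star. So by Observations~\ref{obs:upper} and~\ref{obs:lower}, w.h.p.\ both kinds of obstruction are present in $K_{p_-}$ and both are absent from $K_{p_+}$. Run the random process by adding the edges in increasing order of their labels. Then w.h.p.\ the graphs at steps $\tau_{\rm super}$ and $\tau_{\rm near}$ lie between $K_{p_-}$ and $K_{p_+}$, and Proposition~\ref{prop:key} gives $\tau_\alpha\le\tau_{\rm super}$ and $\tau_{\rm EKR}\le\tau_{\rm near}$. The reverse inequalities always hold.
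\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, Largest random component of a $k$-cube, \emph{Combinatorica} \textbf{2} (1982), 1--7.

\bibitem{BBN} J.~Balogh, B.~Bollob\'as, and B.~Narayanan, Transference for the Erd\H{o}s--Ko--Rado theorem, \emph{Forum Math. Sigma} \textbf{3} (2015), e23.

\bibitem{BKL} J.~Balogh, R.~A.~Krueger, and H.~Luo, Sharp threshold for the Erd\H{o}s--Ko--Rado theorem, \emph{Random Structures Algorithms} \textbf{62} (2023), 3--28.

\bibitem{BNR} B.~Bollob\'as, B.~Narayanan, and A.~Raigorodskii, On the stability of the Erd\H{o}s--Ko--Rado theorem, \emph{J. Combin. Theory Ser. A} \textbf{137} (2016), 64--78.

\bibitem{DT} S.~Das and T.~Tran, Removal and stability for Erd\H{o}s--Ko--Rado, \emph{SIAM J. Discrete Math.} \textbf{30} (2016), 1102--1114.

\bibitem{DK} P.~Devlin and J.~Kahn, On ``stability'' in the Erd\H{o}s--Ko--Rado theorem, \emph{SIAM J. Discrete Math.} \textbf{30} (2016), 1283--1289.

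\bibitem{EST} P.~Easo, F.~Severo, and V.~Tassion, Counting minimal cutsets and $p_c<1$, \emph{Forum Math. Pi} \textbf{13} (2025).

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{12} (1961), 313--320.

\bibitem{Filmus} Y.~Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube, \emph{Chic. J. Theoret. Comput. Sci.} (2016); arXiv:1410.7834.

\bibitem{GM} C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{Kesten} H.~Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

\bibitem{LY} T.-Y.~Lee and H.-T.~Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} \textbf{26} (1998), 1855--1873.

\bibitem{Lovasz} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} \textbf{25} (1979), 1--7.

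\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Yang} J.~Yang, Hitting times for the Erd\H{o}s--Ko--Rado theorem, arXiv:2612.01800 (2026).

\end{thebibliography}

\end{document}
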